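# An elementary proof of the Adamović–Milas theorem on the $N=1$ triplet superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović and Milas proved that the $N=1$ triplet superalgebra $\mathcal{SW}(m)$ is simple, generated by its superconformal vector and three primary vectors, $C_2$-cofinite and irrational, with exactly $2m+1$ irreducible modules. We give a short proof for all $m\ge1$. It uses no structure theory of Fock or Verma modules and no determinant formula. It rests on one null vector, one binomial sum, and comparison of conformal weights.

## 1. Introduction

Fix $m\ge 1$ and put
$$p=2m+1,\qquad \Delta=p-\tfrac12,\qquad h(t)=\frac{t(t-2m)}{2p}.$$
Let $V$ be the tensor product of the lattice vertex superalgebra of $\mathbb Z\alpha$, $\langle\alpha,\alpha\rangle=p$, with one free fermion. As in [AM], $W=\mathcal{SW}(m)$ is the kernel in $V$ of the screening operator $\widetilde Q$ recalled in §2. We identify a module with its parity reversal.

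**Theorem** ([AM, Theorem 1.2]).

1. *$W$ is a simple $N=1$ vertex operator superalgebra. It is generated by its superconformal vector $\tau$ and three primary vectors $E,F,H$ of weight $2m+\frac12$.*
2. *$W$ is $C_2$-cofinite and irrational.*
3. *$W$ has exactly $2m+1$ irreducible modules. Their lowest weights are $h(t)$, for the integers $-m\le t\le m$.*

### Previous work

The proof in [AM] follows the treatment of the ordinary triplet algebra in [AM1]. It first decomposes $V$ and its modules under the Neveu–Schwarz algebra, in all weights. This uses the Iohara–Koga structure theorem for Fock modules [IK] and fusion rules obtained from Frenkel–Zhu bimodules. It then finds generators by induction on the singular vectors, determines the Zhu algebra of the charge-zero subalgebra, and evaluates a constant term.

I know of no other proof of the full theorem. The determination of the Zhu algebra in [AM2] and the work of Nakano [N1, N2] build on [AM]. Li and Sugimoto [LS] give a geometric approach to simplicity in higher rank, which takes rank-one results of Adamović and Milas as input.

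### What is new

The theorem is due to Adamović and Milas; the contribution here is the proof. We never decompose $W$. We study the subalgebra $U$ generated by $\tau,E,F,H$ and classify its modules first. The classification then shows that $W$ is an irreducible $U$-module, which gives generation and simplicity together.

| Step | In [AM] | Here |
|---|---|---|
| Products of generators | [IK] and fusion rules | An Euler equation and skew-symmetry (§3) |
| Possible lowest weights | A Zhu algebra presentation and a constant term identity | Weight comparison and one binomial sum (§4) |
| Generation and simplicity | The decomposition of $W$ in all weights | Every nonzero subquotient of $W$ has a vector of weight $0$ (§6) |

Several ideas come from [AM, AM1]: the generators, the use of the derivation $Q$ to produce nilpotency relations, evaluation on lowest-weight Fock vectors, and the non-splitting of $W\subset V$. Turning a null vector into a differential equation is the method of [BPZ]. Up to sign conventions, the formula in Proposition 7 was conjectured in the appendix of [AM] and proved in [AM2]; we give a new proof of it.

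No result of these papers is assumed. We do not reprove the Neveu–Schwarz decompositions or character formulas of [AM], which are not part of the theorem.

### Background used

We use the construction of lattice and fermionic vertex superalgebras, their modules and intertwining operators, together with the Borcherds identity and skew-symmetry [DL, K]. Brackets are supercommutators. We write
$$Y(a,z)=a(z)=\sum_n a_{(n)}z^{-n-1}=\sum_r a_r z^{-r-\operatorname{wt}a},$$
so $a_r$ lowers weight by $r$. We put $o(a)=a_0$ for even homogeneous $a$ and $o(a)=0$ for odd $a$, and extend linearly.

We also use four general facts [KW, DSK]. Let $B$ be a $\frac12\mathbb Z_{\ge0}$-graded vertex operator superalgebra whose odd part is its part of non-integer weight.

**(B1)** $R(B)=B/C_2(B)$ is a supercommutative associative algebra under $a_{(-1)}b$.

**(B2)** Let $O(B)$ be the span, over $n\ge0$, of the vectors
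$$\operatorname{Res}_z\frac{(1+z)^{\operatorname{wt}a}}{z^{2+n}}a(z)b\quad(a\text{ even}),\qquad \operatorname{Res}_z\frac{(1+z)^{\operatorname{wt}a-1/2}}{z^{1+n}}a(z)b\quad(a\text{ odd}).$$
Odd vectors vanish in the Zhu algebra $A(B)=B/O(B)$. This algebra is associative under $a*b=\operatorname{Res}_z z^{-1}(1+z)^{\operatorname{wt}a}a(z)b$, and the class $[\omega]$ of the conformal vector is central.

**(B3)** The classes of a set of strong generators generate both $R(B)$ and $A(B)$.

**(B4)** The lowest weight space of a module is an $A(B)$-module through $o$. This gives a bijection between irreducible $\frac12\mathbb Z_{\ge0}$-gradable $B$-modules and simple $A(B)$-modules.

## 2. The setting

Let $[\alpha_k,\alpha_l]=kp\,\delta_{k+l,0}$ for $k,l\in\mathbb Z$, and $[\phi_r,\phi_s]=\delta_{r+s,0}$ for $r,s\in\frac12+\mathbb Z$. For $t\in\mathbb Z$ let
$$\mathcal F_t=\mathbb C[\alpha_{-1},\alpha_{-2},\dots]\otimes\Lambda[\phi_{-1/2},\phi_{-3/2},\dots]\,v_t,\qquad \alpha_0v_t=tv_t.$$
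Then $V=\bigoplus_{t\in p\mathbb Z}\mathcal F_t$, with vacuum $\mathbf 1=v_0$, and $\bigoplus_{t\in\mathbb Z}\mathcal F_t$ is a $V$-module. We have
$$v_{\pm p}(z)=e^{\pm\alpha}z^{\pm\alpha_0}\Gamma_-(z)^{\pm1}\Gamma_+(z)^{\pm1},\tag{1}$$
where
$$\Gamma_-(z)=\exp\sum_{n>0}\frac{\alpha_{-n}z^n}{n},\qquad \Gamma_+(z)=\exp\Big(-\sum_{n>0}\frac{\alpha_nz^{-n}}{n}\Big).$$
The operator $e^\alpha$ sends $v_t$ to $v_{t+p}$, commutes with $\alpha_n$ for $n\neq0$, and anticommutes with $\phi_r$. Also $\Gamma_+(z)\Gamma_-(w)=(1-w/z)^p\,\Gamma_-(w)\Gamma_+(z)$.

The vector $\tau=p^{-1/2}(\alpha_{-1}\phi_{-1/2}+2m\phi_{-3/2})\mathbf 1$ has modes
$$G_r=p^{-1/2}\Big(\sum_n\alpha_n\phi_{r-n}-2m(r+\tfrac12)\phi_r\Big).$$
They generate the Neveu–Schwarz algebra $\mathfrak{ns}$, with conformal vector $\omega=\frac12G_{-1/2}\tau$ and Virasoro modes $L_n$. Write $\hat a=G_{-1/2}a$. Then
$$L_0v_t=h(t)v_t,\qquad \hat v_t=p^{-1/2}t\,\phi_{-1/2}v_t,\qquad L_{-1}v_t=\tfrac tp\,\alpha_{-1}v_t .$$
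A nonzero vector of weight $w$ in $\mathcal F_t$ has *level* $w-h(t)\ge0$. We will often use
$$h(2m-t)=h(t),\qquad h(t+p)-h(t)=t+\tfrac12,\qquad h(t+2p)-h(t)=2(t+m+1).\tag{2}$$
The smallest values of $h$ on $p\mathbb Z$ are
$$h(0)=0,\quad h(p)=\tfrac12,\quad h(-p)=\Delta,\quad h(2p)=p+1,\quad h(-2p)=3p-1.\tag{3}$$

A homogeneous vector $X$ is *singular* (or primary) if $G_rX=0$ for all $r>0$. If $X$ is singular of weight $d$, the commutator formula gives
$$[G_r,X(z)]=z^{r+1/2}\hat X(z),\qquad [G_r,\hat X(z)]=\big(z^{r+1/2}\partial_z+(2r+1)d\,z^{r-1/2}\big)X(z).\tag{4}$$

The two screening operators are
$$Q=\operatorname{Res}_z v_p(z)\phi(z):\mathcal F_t\to\mathcal F_{t+p}\quad(t\in\mathbb Z),$$
$$\widetilde Q=\operatorname{Res}_z v_{-1}(z)\phi(z):\mathcal F_t\to\mathcal F_{t-1}\quad(t\in p\mathbb Z).$$
Here $v_{-1}(z)$ is the lattice intertwining operator, obtained from $v_p(z)$ by replacing $\alpha$ with $-\alpha/p$.

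Both are multiples of $\operatorname{Res}_z\hat X(z)$ with $X$ singular of weight $\frac12$. For $d=\frac12$ the second bracket in (4) is a total derivative, so both operators commute with $\mathfrak{ns}$. The operator $Q$ is an even derivation: $[Q,a(z)]=(Qa)(z)$. The kernel $W=\ker\widetilde Q$ is a vertex subalgebra containing $\tau$, and $W=\bigoplus_t (W\cap\mathcal F_t)$.

We need three more facts about $W$.

* $v_p\notin W$, because $\widetilde Qv_p=\pm\phi_{-1/2}v_{p-1}$.
* $v_{-p}\in W$, because $h(-p-1)=p+1>\Delta$.
* $QW\subset W$. Indeed, $Q\hat v_{-1}$ has level $1$ in $\mathcal F_{p-1}$, and that level is spanned by $L_{-1}v_{p-1}$. So $[Q,\hat v_{-1}(z)]$ is a total derivative, and $[Q,\widetilde Q]=0$.

Define
$$F=v_{-p},\qquad H=QF,\qquad E=Q^2F,\qquad T=\operatorname{span}\{E,F,H\}.$$
These vectors lie in $W$ and are singular of weight $\Delta$. By (3), $QE=0$. We show in §4 that $H$ and $E$ are nonzero.

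Let $U\subset W$ be the subalgebra generated by $\tau$ and $T$. It is $Q$-stable and contains
$$S=\{\tau,\omega,E,F,H,\hat E,\hat F,\hat H\}.$$

Finally, $L_{-1}\hat F$ and $pG_{-3/2}F$ both equal $\sqrt p\,(\alpha_{-1}\phi_{-1/2}-\phi_{-3/2})F$. Applying $Q$ gives the null vector relation
$$L_{-1}\hat Y=p\,G_{-3/2}Y\qquad(Y\in T).\tag{5}$$

## 3. One differential equation and its consequences

By the *products of $X$ and $Y$* we mean the coefficients of the four series $a(z)b$ with $a\in\{X,\hat X\}$ and $b\in\{Y,\hat Y\}$.

**Lemma 1.** *Let $X\in V$ be singular of weight $h(t)$, where $t\in\mathbb C$. Let $Y\in T$, and let $N\subset V$ be an $\mathfrak{ns}$-submodule. If $w$ is the least weight of a product of $X$ and $Y$ not lying in $N$, then*
$$w\in\{h(t-p),\,h(t),\,h(t+p)\}.$$

*Proof.* Choose a linear functional $\lambda$, supported in weight $w$, that kills $N$ but not that product. By minimality of $w$, we have $\lambda(D\,a(z)b)=0$ for each of the four series and each $D\in\{L_{-1},G_{-1/2},G_{-3/2}\}$. Hence
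$$\lambda(a(z)Db)=-(-1)^{|D||a|}\,\lambda([D,a(z)]b).\tag{6}$$

Put $\xi=\lambda(X(z)Y)$, $\eta=\lambda(\hat X(z)Y)$ and $\epsilon=-(-1)^{|X|}$. By (4) and (6),
$$\lambda(X(z)\hat Y)=\epsilon\eta,\qquad \lambda(\hat X(z)\hat Y)=-\epsilon\xi'.$$
So $\xi$ and $\eta$ are not both zero. Apply $\lambda(X(z)\,\cdot\,)$ and $\lambda(\hat X(z)\,\cdot\,)$ to (5), and use (4) and (6) again. This gives
$$z\eta'+p\eta=0,\qquad z^2\xi''+pz\xi'-2p\,h(t)\,\xi=0 .$$

By homogeneity, $\eta$ is a multiple of $z^{w-h(t)-p}$, and $\xi$ is a multiple of $z^k$ with $k=w-h(t)-\Delta$. If $\eta\ne0$, then $w=h(t)$. If $\xi\neq0$, then $(k+t)(k-t+2m)=0$, which by (2) means $w=h(t-p)$ or $w=h(t+p)$. ∎

### The kernel in low weight

**Lemma 2.** *The weight of a nonzero singular vector $X\in\mathcal F_s$, $s\in p\mathbb Z$, lies in $h(p\mathbb Z)$.*

*Proof.* We induct on the level $\ell$ of $X$. The case $\ell=0$ is clear, so let $\ell>0$.

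Suppose $\alpha_nX\ne0$ for some $n>0$. For the least such $n$, the coefficient of $z^{-n}$ in $\Gamma_+(z)^{-1}X$ is nonzero. By (1), the lowest nonzero coefficient of $F(z)X$ then has level less than $\ell$.

Otherwise $\Gamma_+(z)X=X$, and $\phi_rX\ne0$ for some $r>0$. The same conclusion then holds for $\hat F(z)X=-\sqrt p\,\phi(z)F(z)X$.

By skew-symmetry, a nonzero product $X'\in\mathcal F_{s-p}$ of $X$ and $F$ of least weight therefore has level less than $\ell$. By (4), the span of the products is stable under $G_r$ for $r>0$. So $X'$ is singular.

Write $\operatorname{wt}X=h(t)$. Lemma 1 with $N=0$ and the induction hypothesis give $h(t+jp)=h(np)$ for some integers $j,n$. Thus $t$ or $2m-t$ lies in $p\mathbb Z$, and $h(t)\in h(p\mathbb Z)$. ∎

**Corollary 3.** *Every vector of $W$ of weight less than $\Delta$ lies in $\mathcal F_0$.*

*Proof.* By (3), only $\mathcal F_0$ and $\mathcal F_p$ contain such weights. Suppose $W\cap\mathcal F_p$ contains a nonzero vector of weight less than $\Delta$. One of least weight is singular, so it has weight $\frac12$ by Lemma 2 and (3). It is then a multiple of $v_p$, but $v_p\notin W$. ∎

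### Products of the generators

Write $\langle X\rangle$ for the $\mathfrak{ns}$-module generated by $X$, and put
$$Z=\langle\mathbf 1\rangle+\langle E\rangle+\langle F\rangle+\langle H\rangle\subset U .$$
This space is $Q$-stable and contains $S$.

**Proposition 4.** *For $a,b\in S$ and $n\ge-1$, we have $a_{(n)}b\in Z$.*

*Proof.* If $a$ or $b$ is $\tau$ or $\omega$, this follows from $\mathfrak{ns}$-stability and skew-symmetry. In the other cases $a_{(n)}b$ is a product of two elements of $T$, of weight at most $2p<3p-1$.

Suppose some product of two elements of $T$ has weight $w<3p-1$ and is not in $Z$, and take $w$ minimal. Lemma 1 with $t=-p$ gives $w=0$ or $w=\Delta$. Since $V_0=\mathbb C\mathbf 1\subset Z$, we have $w=\Delta$.

The products of weight $\Delta$ are $\hat X_{(p-1)}Y$ and $X_{(p-1)}\hat Y$. All products of lower weight lie in $Z$, so modulo $Z$
$$\hat X_{(p-1)}Y\equiv X_{(p-1)}\hat Y\equiv-\hat Y_{(p-1)}X .$$
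The first congruence comes from applying $G_{-1/2}$ to $X_{(p-1)}Y$. The second is skew-symmetry, with sign $(-1)^p=-1$.

Thus $\{X,Y\}=\hat X_{(p-1)}Y+Z$ is an antisymmetric bilinear map $T\times T\to V/Z$, and $Q\{X,Y\}=\{QX,Y\}+\{X,QY\}$. Now $\{F,H\}=0$, because the weight $\Delta$ subspace of $\mathcal F_{-p}$ is $\mathbb CF$. Applying $Q$ gives $\{F,E\}=0$, and applying it again gives $\{H,E\}=0$. So all products of weight $\Delta$ lie in $Z$, a contradiction. ∎

**Corollary 5.** *The set $S$ strongly generates $U$. If a homogeneous vector $v$ in a $U$-module satisfies $a_rv=0$ for all $a\in S$ and $r>0$, then $Uv$ has no weight below $\operatorname{wt}v$.*

*Proof.* This is the usual reordering argument. Give the word $a^1_{(n_1)}\cdots a^k_{(n_k)}v$, with $a^i\in S$, the degree $\sum\operatorname{wt}a^i$.

By the Poincaré–Birkhoff–Witt (PBW) theorem, a vector of $Z$ of weight $d$ is a combination of normally ordered products of derivatives of elements of $S$, each of degree at most $d$. We have
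$$[a_{(i)},b_{(j)}]=\sum_{n\ge0}\binom in(a_{(n)}b)_{(i+j-n)},$$
and $a_{(n)}b\in Z$ has weight less than $\operatorname{wt}a+\operatorname{wt}b$. So adjacent modes in a word supercommute modulo words of smaller degree.

By induction on degree, any chosen set of modes that kill $v$ can therefore be omitted from the words spanning $Uv$. For the first claim take $v=\mathbf 1$ and the modes $a_{(n)}$, $n\ge0$. For the second take the modes $a_r$, $r>0$. ∎

## 4. Two zero modes

For $u\in\mathcal F_0$ define $\chi_t(u)$ by $o(u)v_t=\chi_t(u)v_t$. The field $u(z)$ is a normally ordered polynomial in the free fields, and only their $\alpha_0$ terms contribute. So $\chi_t(u)$ is obtained from $u$ by the substitution
$$\alpha_{-n}\mapsto(-1)^{n-1}t,\qquad \phi_{-r}\mapsto0 .$$
For homogeneous $u$ it is a polynomial in $t$ of degree at most $\operatorname{wt}u$.

By (1),
$$\hat H=Q\hat F=-\sqrt p\,\operatorname{Res}_z z^{-p-1}\Gamma_-(z)\mathbf 1+(\text{terms containing fermions}).\tag{7}$$
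The substitution sends $\Gamma_-(z)$ to $(1+z)^t$. Hence
$$\chi_t(\hat H)=-\sqrt p\binom tp.\tag{8}$$

Put $K=\sum_{r>0}F_{-r}F_r$. This operator preserves weight and maps $\mathcal F_t$ to $\mathcal F_{t-2p}$.

**Lemma 6.** *Let $t\in\mathbb Z$, $r>0$ and $a\in\{F,\hat F\}$. Then:*

* (a) $Qa_rv_t=a_rQv_t=0$;
* (b) $Q^2v_t=0$ *if* $t\ge-m$;
* (c) $a_rv_t=0$ *if* $t\le2m$;
* (d) $Kv_t=0$ *if* $t\le3m$.

*Proof.* These vectors lie in $\mathcal F_t$, $\mathcal F_{t+2p}$, $\mathcal F_{t-p}$ and $\mathcal F_{t-2p}$ respectively. By (2), each would have negative level. ∎

Now consider
$$F\circ E=\operatorname{Res}_z\frac{(1+z)^{p-1}}{z}F(z)E=\sum_{j\ge0}\binom{p-1}{j}F_{(j-1)}E .$$
It lies in $O(U)$ by (B2), and in $Z\cap\mathcal F_0$ by Proposition 4.

**Proposition 7.** $\displaystyle \chi_t(F\circ E)=\binom{2m}{m}^2\binom{t+m}{4m+1}.$

*Proof.* For the odd vectors $F$ and $E$, the Borcherds identity gives
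$$\sum_{j\ge0}\binom{p-1}j(F_{(j-1)}E)_{(2p-2-j)}=\sum_{j\ge0}\big(F_{(p-2-j)}E_{(p-1+j)}-E_{(p-2-j)}F_{(p-1+j)}\big).$$
In other words, $o(F\circ E)=\sum_{r>0}(F_{-r}E_r-E_{-r}F_r)$. Substitute $E_s=Q^2F_s-2QF_sQ+F_sQ^2$ and use Lemma 6(a). For every integer $t$ we get
$$o(F\circ E)\,v_t=(KQ^2-Q^2K)\,v_t.\tag{9}$$

By Lemma 6(b) and (d), this vanishes at the $4m+1$ integers $-m\le t\le3m$. The polynomial $\chi_t(F\circ E)$ has degree at most $2\Delta=4m+1$. So it is a multiple of $\binom{t+m}{4m+1}$.

To find the multiple, take $t=-m-1$, where this binomial coefficient is $-1$ and $Kv_t=0$. Since $h(-m-1)=h(3m+1)$, both $Q^2v_{-m-1}$ and $Kv_{3m+1}$ have level $0$. By (1), the level $0$ parts of
$$v_p(z)\phi(z)\,v_p(w)\phi(w)\,v_{-m-1}\qquad\text{and}\qquad F(z)F(w)\,v_{3m+1}$$
are, respectively,
$$-(z-w)^{2m}(zw)^{-m-1}v_{3m+1}\qquad\text{and}\qquad (z-w)^{2m+1}(zw)^{-3m-1}v_{-m-1}.$$
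Taking residues in the first gives
$$Q^2v_{-m-1}=-(-1)^m\binom{2m}m v_{3m+1}.$$
In the second, the term containing $w^k$ in $(z-w)^{2m+1}$ corresponds to $F_{-r}F_r$ with $r=m-k+\frac12$. Hence
$$Kv_{3m+1}=\sum_{k=0}^m(-1)^k\binom{2m+1}{k}v_{-m-1}=(-1)^m\binom{2m}m v_{-m-1}.$$
So $\chi_{-m-1}(F\circ E)=-\binom{2m}m^2$, as required. ∎

In particular $E\ne0$, and therefore $H\ne0$.

## 5. The algebra $U$ and its modules

Let $U^0=U\cap\mathcal F_0$. This subalgebra contains $Z\cap\mathcal F_0=\langle\mathbf 1\rangle+\langle H\rangle$. In Zhu algebras we write
$$x=[\omega],\qquad e=[\hat E],\qquad f=[\hat F],\qquad y=[\hat H].$$
In $R(U)$ and $R(U^0)$ we denote a vector and its class by the same letter.

**Lemma 8.** *Let $B$ be $U$ or $U^0$, and let $X\in B$ be singular.*

* (a) *The image of $\langle X\rangle$ in $R(B)$ is spanned by the $\omega^k\tau^jX$ and $\omega^k\tau^j\hat X$ with $k\ge0$ and $j\in\{0,1\}$.*
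* (b) *The image of $\langle X\rangle$ in $A(B)$ is $\mathbb C[x][X]+\mathbb C[x][\hat X]$.*

*Proof.* The operators $L_{-1}$, $L_{-n}$ $(n\ge3)$ and $G_{-r}$ $(r\ge\frac52)$ map $B$ into $C_2(B)$. Placing them on the left in PBW monomials proves (a).

For (b), place $G_{-1/2}$ on the right in PBW monomials. By (B2), $O(B)$ contains
$$(G_{-r-1}+G_{-r})v\quad(r\ge\tfrac12),\qquad (L_{-n-2}+2L_{-n-1}+L_{-n})v\quad(n\ge1).$$
For even $v$ we also have $(L_{-1}+L_0)v\in O(B)$ and $[(L_{-2}+2L_{-1}+L_0)v]=x[v]$. Odd vectors have class zero. So every PBW vector other than $X$ and $\hat X$ reduces, over $\mathbb C[x]$, to vectors of $\langle X\rangle$ of lower weight. ∎

By (3), $\mathcal F_{-2p}$ has no vector of weight at most $2p$. So $\hat F_{(n)}\hat F=0$ for $n\ge-1$, and the class of $\hat F$ has square zero in both $A(U)$ and $R(U)$. The operator $Q$ induces a derivation of each algebra. Applying $Q^2$ and $Q^4$ gives
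$$f^2=0,\qquad ef+fe=-2y^2,\qquad e^2=0\tag{10}$$
in $A(U)$. The same relations hold for $\hat F,\hat H,\hat E$ in $R(U)$.

**Proposition 9.** *$U$ is $C_2$-cofinite.*

*Proof.* By Corollary 5 and (B3), the finite set $S$ generates the supercommutative algebra $R(U)$. It suffices to show that each generator is nilpotent. The odd generators square to zero, and (10) gives $\hat E^2=\hat F^2=\hat H^4=0$. It remains to treat $\omega$.

By Proposition 4, the vector $\hat H_{(-1)}\hat H$, of weight $2p$, lies in $\langle\mathbf 1\rangle+\langle H\rangle$. Since $p$ is odd, Lemma 8(a) gives
$$\hat H^2=c\,\omega^p+c'\,\omega^m\tau H$$
in $R(U^0)$, and hence in $R(U)$. Consider the algebra homomorphism
$$R(U^0)\to R(\mathcal F_0)=\mathbb C[\alpha_{-1}]\otimes\Lambda[\phi_{-1/2}]\to\mathbb C,\qquad \alpha_{-1}\mapsto1,\quad\phi_{-1/2}\mapsto0 .$$
It kills $\tau$, and by (7) it sends $\hat H$ to $-\sqrt p/p!\neq0$. So $c\ne0$, and $\omega$ is nilpotent in $R(U)$. ∎

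**Proposition 10.** *In $A(U)$ we have $y^2=P(x)$, where $P$ is the polynomial with $P(h(t))=p\binom tp^2$. The algebra $U$ has exactly one irreducible module of lowest weight $h(t)$ for each integer $-m\le t\le m$, and no others.*

*Proof.* **Possible weights.** By Proposition 4 and Lemma 8(b), there are polynomials $P,P_1,g_0,g$ such that, in $A(U^0)$,
$$y^2=P(x)+P_1(x)y,\qquad [F\circ E]=g_0(x)+g(x)y .$$
By (B4), each $\chi_t$ is a character of $A(U^0)$, with $\chi_t(x)=h(t)$. Applying it gives polynomial identities in $t$.

Under $t\mapsto2m-t$ the polynomial $h(t)$ is invariant, while $\binom tp$ and $\binom{t+m}{4m+1}$ change sign. So (8) and Proposition 7 force $P_1=g_0=0$, and they give
$$P(h(t))=p\binom tp^2,\qquad (gP)(h(t))=-\sqrt p\,\binom{2m}m^2\binom{t+m}{4m+1}\binom tp .$$

Now apply the natural homomorphism $A(U^0)\to A(U)$. It kills $[F\circ E]$, so in $A(U)$
$$g(x)P(x)=g(x)y^2=0 .$$
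The roots of $gP$ are the numbers $h(t)$ for integers $-m\le t\le3m$. By (2), these are the $2m+1$ distinct numbers $h(t)$ with $-m\le t\le m$.

**Uniqueness.** By (B3), $A(U)$ is generated by $x,e,f,y$. By Proposition 4 and Lemma 8(b), the $\mathbb C[x]$-span of $1,e,f,y$ is closed under multiplication, so it is all of $A(U)$. Hence $A(U)$ is finite-dimensional, and each simple module is a module over $A_w=A(U)/(x-w)$ for some root $w$ of $gP$. Moreover $\dim A_w\le4$.

If $A_w$ has a simple module of dimension at least $2$, then $A_w\cong M_2(\mathbb C)$, and that module is the only one. Otherwise every simple $A_w$-module is one-dimensional. By (10), $e,f,y$ then act as zero, so again there is at most one. By (B4), an irreducible $U$-module is determined by its lowest weight.

**Existence.** Let $-m\le t\le m$ and $r>0$. For $a\in\{F,\hat F\}$, Lemma 6(a)–(c) gives $a_rQ^iv_t=0$ for all $i\ge0$. Therefore $(Q^ja)_r=(\operatorname{ad}Q)^j(a_r)$ kills $v_t$ for all $j\geq 0$. The positive modes of $\tau$ and $\omega$ also kill $v_t$.

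By Corollary 5, the cyclic module $Uv_t$ has lowest weight $h(t)$. Its quotient by a maximal proper submodule is irreducible, has finite-dimensional weight spaces, and has lowest weight $h(t)$. ∎

## 6. Proof of the theorem

We claim that every nonzero subquotient $M$ of the $U$-module $W$ has lowest weight $0$.

Suppose its lowest weight is $w>0$. Then $M_w$ is a nonzero $A(U)$-module on which $x$ acts as $w$. By the proof of Proposition 10, $w=h(t)$ for an integer $-m\le t\le m$. Since $h\le0$ on $[0,2m]$, we have $t<0$. Consequently
$$w\le h(-m)=\frac{3m^2}{2p}<\Delta,\qquad P(w)=p\binom tp^2\ne0 .$$
By (10), $ef+fe$ acts on $M_w$ as the nonzero scalar $-2P(w)$.

On the other hand, Corollary 3 gives $W_w\subset\mathcal F_0$. So $o(\hat E)$ maps $W_w$ into $W_w\cap\mathcal F_p=0$. Thus $e$ acts as zero on $M_w$. This contradiction proves the claim.

If $W$ had a nonzero proper $U$-submodule $I$, both $I$ and $W/I$ would contain a nonzero vector of weight $0$. This is impossible because $W_0=\mathbb C\mathbf 1$. So $W$ is an irreducible $U$-module. Since $U$ is a nonzero submodule, $W=U$, and $W$ is simple.

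This proves part 1. Proposition 10 now gives part 3, and Proposition 9 gives $C_2$-cofiniteness.

Finally, suppose $V=W\oplus C$ as $W$-modules. The strong generators of $W$ have weight at least $\frac32$, so $W_{1/2}=0$ and $v_p\in V_{1/2}\subset C$. But (1) gives $F_{1/2}v_p=\mathbf 1\notin C$. Hence $V$ is not a semisimple $W$-module, and $W$ is irrational. ∎
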